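\documentclass[a4paper,12pt]{article}
\usepackage{theorem,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{deff}[theo]{Definition}

\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\o{\omega}
\def\l{\lambda}
\def\g{\gamma}
\def\po{P_{\omega}}
\def\eo{E_{\omega}}
\def\Iq{I^q_{\eta}}
\def\Ia{I^a_{\eta}}
\def\pf{\noindent{\bf Proof:} }
\def\fin{\hfill$\Box$\bigskip}

\title{Rate functions of random walk in random environment:
a dichotomy in the plane and a comparison theorem on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random walks in uniformly elliptic i.i.d.\ environments.
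We prove that in dimension two, the annealed rate function of large
deviations is $o(|x|)$ at the origin whenever the walk is not
directionally transient. No symmetry, small disorder or central limit
theorem is assumed. Combined with recent results of Ram\'irez, Rolla,
Sabot and Weng, this shows that for every planar law, this function is
either differentiable or conical at the origin. We obtain the same
estimate for the quenched rate function for centrally symmetric laws
in the plane, and for isotropic laws in every dimension. In dimension
one, we prove the conjecture of Greven and den Hollander that, above
its speed, a ballistic walk has a smaller quenched rate function than
the homogeneous walk with the same speed.
\end{abstract}

\bigskip
\noindent\textbf{AMS Classification:} 60K37, 60F10, 60E15.


\section{Introduction}

\subsection{Presentation of the model}

Let $d\ge1$ and $U:=\{\pm e_1,\dots,\pm e_d\}$. An environment is a
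family $\o=(\o_x)_{x\in\Z^d}$ of probability vectors on $U$. We take
these vectors i.i.d., call $\eta$ the law of $\o$, and assume
throughout that for some $\e_0>0$,
\begin{equation}\label{ell}
\eta\big(\o_0(e)\ge\e_0\text{ for all }e\in U\big)=1.
\end{equation}
Under the quenched law $\po^x$, the random walk in random environment
(RWRE) $(S_n)_{n\in\N}$ starts at $x$ and jumps from $y$ to $y+e$
with probability $\o_y(e)$. We write $\po:=\po^0$, and
$\P:=\int\po(\cdot)\,\eta(d\o)$ for the annealed law. The walk is
\emph{directionally transient} if there is $\ell\in\R^d$ such that
$\ell\cdot S_n\to+\infty$, $\P$--a.s. The Euclidean norm is denoted by
$|\cdot|$.

The velocity $S_n/n$ satisfies a quenched and an annealed large
deviation principle, with deterministic convex rate functions
$\Iq\ge\Ia$ which are finite near $0$. This is due to Greven and den
Hollander \cite{GdH} and Comets, Gantert and Zeitouni \cite{CGZ} for
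$d=1$, and to Varadhan \cite{V} for $d\ge2$, after work of Zerner
\cite{Z}. Hence the limits
\begin{equation*}
\Lambda^q(\theta):=\lim_{n\to\infty}\frac1n\log\eo(e^{\theta\cdot S_n})
\quad(\eta\text{--a.s.}),\qquad
\Lambda^a(\theta):=\lim_{n\to\infty}\frac1n\log\E(e^{\theta\cdot S_n})
\end{equation*}
exist, and their Legendre transforms are $\Iq$ and $\Ia$. We shall
work with the compact convex sets
\begin{equation*}
K^q:=\{\theta\in\R^d:\Lambda^q(\theta)\le0\},\qquad
K^a:=\{\theta\in\R^d:\Lambda^a(\theta)\le0\},
\end{equation*}
which satisfy $0\in K^a\subset K^q$.


\subsection{Results}

Greven and den Hollander (\cite{GdH}, p.~1389) asked how the rate
function behaves at the origin when the walk has no preferred
direction, and how it compares with that of a homogeneous walk when
the speed is positive. Both questions were taken up by Devulder
\cite{D}. We study the first one in higher dimensions, and settle the
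second one.

For $d=1$, the rate function of a recurrent walk is $o(|x|)$ at $0$,
and it is shown in \cite{D} that $(\Iq)''(x)\to+\infty$ as $x\to0^+$
if the environment is not deterministic. For $d\ge2$, even the first
order is only partly understood. Ram\'irez, Rolla, Sabot and Weng
\cite{RRSW}, using the recent proof of the ballisticity conjecture
\cite{OAI}, show that if the walk is directionally transient and
$\Ia(0)=0$, then both rate functions are \emph{conical} at $0$: their
subdifferentials at $0$ have nonempty interior. In the opposite
direction, they prove that both are $o(|x|)$ if the walk satisfies a
centred nondegenerate central limit theorem. Such a theorem is known
only for special classes of laws, for instance balanced ones, or
weakly disordered isotropic ones in $d\ge3$ (Bricmont and Kupiainen
\cite{BK}).

Our main result removes this hypothesis in the plane, for the annealed
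rate function.

\begin{theo}\label{th1}
Let $d=2$. If the RWRE is not directionally transient, then
\begin{equation*}
\Ia(x)=o(|x|),\qquad x\to0.
\end{equation*}
\end{theo}

Together with \cite{RRSW}, this gives a classification valid for all
planar laws.

\begin{coro}\label{cor}
Let $d=2$. Then $\Ia(x)=o(|x|)$ if and only if the RWRE is not
directionally transient. Moreover, for every law $\eta$, the function
$\Ia$ is either differentiable or conical at $0$. More generally, for
$d\ge2$, the subdifferential $\partial\Ia(0)$ never has dimension
$d-1$.
\end{coro}

This corollary is the only statement whose proof depends on the
preprints \cite{OAI,RRSW}. For the quenched rate function, we prove
the following. We call $\eta$ \emph{symmetric} if $(\o_0(-e))_{e\in U}$
has the same law as $\o_0$, and \emph{isotropic} if the law of $\o_0$
is invariant under all signed permutations of the coordinates.

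\begin{theo}\label{th2}
\emph{(i)} If $d=2$ and the RWRE is not directionally transient, there
is $\theta\in\R^2$ such that
\begin{equation*}
\Iq(x)=(\theta\cdot x)^++o(|x|),\qquad x\to0.
\end{equation*}
\emph{(ii)} We have $\Iq(x)=o(|x|)$ if $d=2$ and $\eta$ is symmetric.
The same holds in any dimension if $\eta$ is isotropic, or if the RWRE
is recurrent.
\end{theo}

We expect that $\theta=0$ in (i), and that Theorem \ref{th1} holds in
all dimensions. We do not prove either statement; see Subsection
\ref{remarks}.

One of our tools is a Chernoff bound for the annealed law, valid at
all times. It sharpens the annealed estimate $o(|x|)$ obtained in
\cite[Theorem 2.6]{RRSW} under a central limit theorem.

\begin{prop}\label{chernoff}
For all $d\ge1$, $\theta\in\R^d$, $n\ge1$ and $u>0$,
\begin{equation}\label{cher}
\P(\theta\cdot S_n\ge u)\le(2n+1)^d\exp\big(n\Lambda^a(\theta)^+-u\big).
\end{equation}
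Suppose that for some $\nu\in(0,1)$ and $c>0$, we have
$\P(\ell\cdot S_n\ge cn^\nu)\ge c$ for all large $n$ and all unit
vectors $\ell$. Then
\begin{equation*}
\Ia(x)=O\big(|x|^{1/(1-\nu)}\log(1/|x|)\big),\qquad x\to0.
\end{equation*}
In particular, $\Ia(x)=O(|x|^2\log(1/|x|))$ if $S_n/\sqrt n$ converges
under $\P$ to a centred nondegenerate Gaussian law.
\end{prop}

\bigskip
We turn to the second question. Let $d=1$,
$\rho_i:=\o_i(-1)/\o_i(1)$, and suppose that
$m:=\int\rho_0\,d\eta\le1$. By Solomon \cite{S}, $S_n/n$ tends a.s.\
to $v:=(1-m)/(1+m)$. Open problem 3 of \cite{GdH} is the conjecture
that, when $v>0$ and the environment is not deterministic, $\Iq$ is
strictly smaller on $(v,1]$ than the rate function of the homogeneous
walk with speed $v$. Devulder \cite{D} proved the analogue for a
diffusion in a drifted Brownian potential, using explicit formulas
with Bessel functions, and left the original problem open. We know of
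no later solution. We show more generally that any increase of the
disorder which preserves $m$ lowers the rate function.

\begin{theo}\label{th3}
Let $d=1$, and let $\eta\ne\widetilde\eta$ be two i.i.d.\ laws
satisfying \eqref{ell}. Assume that $m\le1$ and that
\begin{equation}\label{cx}
\int f(\rho_0)\,d\eta\ge\int f(\rho_0)\,d\widetilde\eta
\end{equation}
for every continuous convex function $f$ on $[\e_0,1/\e_0]$. Then the
two walks have the same speed $v$, and
\begin{equation*}
\forall x\in(v,1],\qquad\Iq(x)<I^q_{\widetilde\eta}(x).
\end{equation*}
In particular, if $\rho_0$ is not $\eta$--a.s.\ constant and $m\le1$,
then for $x\in(v,1]$,
\begin{equation}\label{op3}
\Iq(x)<\frac{1+x}2\log\frac{1+x}{1+v}+\frac{1-x}2\log\frac{1-x}{1-v}.
\end{equation}
\end{theo}

\bigskip
The proof of Theorem \ref{th1} has to exclude that $K^a$ is a segment.
In that case, a walk which is not directionally transient would, for
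arbitrarily large $R$, travel a distance $R$ while staying within
$O(\log R)$ of a fixed line. We show that this cannot happen.
Section~\ref{bridges} bounds the annealed weight of paths which can be
concatenated without overlap. Section~\ref{hitting} controls the
number of attempts which the walk can make to follow such a path.
Theorems \ref{th1} and \ref{th2}, Corollary \ref{cor} and Proposition
\ref{chernoff} are proved in Section~\ref{proofs}.
Section~\ref{comparison}, which is independent of the others, contains
the proof of Theorem \ref{th3} and some remarks.


\section{Annealed weight of bridges}\label{bridges}

The decomposition into irreducible bridges used in this section comes
from Kesten's work on self-avoiding walks \cite{K}. For ballistic
RWRE, related renewal arguments were used by Peterson and Zeitouni
\cite{PZ} and Yilmaz \cite{Y} to study $\Ia$. Here regeneration times
need not exist, and we only use inequalities.

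\subsection{Some notation}

A \emph{path} is a nearest neighbour sequence $\g=(\g_0,\dots,\g_n)$
with $\g_0=0$ and $n\ge1$. We write $|\g|:=n$, $X(\g):=\g_n$ and
\begin{equation*}
p(\g):=\P(S_k=\g_k\text{ for all }k\le n)
=\int\prod_{k=0}^{n-1}\o_{\g_k}(\g_{k+1}-\g_k)\,\eta(d\o).
\end{equation*}

\begin{deff}
Let $\ell\in\R^d\setminus\{0\}$. A path $\g$ is an $\ell$--bridge if
\begin{equation*}
\forall\,0\le k<|\g|,\qquad 0\le\ell\cdot\g_k<\ell\cdot X(\g).
\end{equation*}
Its height is $\ell\cdot X(\g)$.
\end{deff}

A concatenation of $\ell$--bridges is an $\ell$--bridge, and its pieces
use the environment in disjoint slabs. By independence and translation
invariance, $p$ is therefore multiplicative under such concatenations.

\begin{lemma}\label{kraft}
Let $\mathcal C$ be a set of $\ell$--bridges such that, for each
$k\ge1$, concatenation is injective on $\mathcal C^k$. Then for all
$\theta\in\R^d$ and $\l\ge\Lambda^a(\theta)$,
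\begin{equation*}
\sum_{\g\in\mathcal C}p(\g)\,e^{\theta\cdot X(\g)-\l|\g|}\le1.
\end{equation*}
\end{lemma}

\pf Call the sum $Z$, and assume first that $\l>\Lambda^a(\theta)$. By
multiplicativity and injectivity, for every $k\ge1$,
\begin{equation*}
Z^k\le\sum_{n\ge1}e^{-\l n}\,\E(e^{\theta\cdot S_n})<\infty.
\end{equation*}
The bound does not depend on $k$, so $Z\le1$. Monotone convergence
gives the case $\l=\Lambda^a(\theta)$. \fin

\subsection{Probability of a large increment}

\begin{lemma}\label{climb}
Let $\theta\in\R^d$, $u>0$, $n\ge1$, and let $B\subset\Z^d$ be finite.
The annealed probability that there exist $s\le t\le n$ with
\begin{equation*}
S_0,\dots,S_t\in B\qquad\text{and}\qquad\theta\cdot(S_t-S_s)\ge u
\end{equation*}
is at most $\#B\,\exp(n\Lambda^a(\theta)^+-u)$. If $\theta\in K^a$, the
bound $\#B\,e^{-u}$ holds without the restriction $t\le n$.
\end{lemma}

\pf We may assume $\theta\ne0$. Let $\mathcal C$ be the set of paths
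$\g$ such that $\theta\cdot\g_k\in[0,u)$ for $k<|\g|$ and
$\theta\cdot X(\g)\ge u$. These are $\theta$--bridges, and none is a
proper initial segment of another. Lemma \ref{kraft} thus applies,
with $\l=\Lambda^a(\theta)^+$, and gives
\begin{equation}\label{onebridge}
\sum_{\g\in\mathcal C,\ |\g|\le n}p(\g)\le\exp(n\Lambda^a(\theta)^+-u).
\end{equation}

Suppose that $s$ and $t$ exist. Let $r$ be the first time at which
$\theta\cdot S$ reaches its minimum over $[0,t]$, and $y:=S_r\in B$.
Then $r$ is the time of the \emph{first} visit to $y$, and
$\theta\cdot(S_t-y)\ge u$. So from its first visit to $y$, the walk
follows $y+\g$ for some $\g\in\mathcal C$ with $|\g|\le n$. For fixed
$y$, the strong Markov property bounds the quenched probability of
this event by
\begin{equation*}
\sum_{\g\in\mathcal C,\ |\g|\le n}\po^y(S_k=y+\g_k\text{ for all }k\le|\g|).
\end{equation*}
We integrate in $\o$, use \eqref{onebridge} and sum over $y\in B$. For
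the last assertion, let $n\to\infty$. \fin

\subsection{Summing over all heights}

\begin{lemma}\label{total}
Let $\theta\in K^a\setminus\{0\}$, $e\in U$ and $t\in(0,1)$. Then
\begin{equation*}
\sum_{\g\ e\text{--bridge}}p(\g)\exp\big(t\,\theta\cdot X(\g)\big)<\infty.
\end{equation*}
\end{lemma}

\pf An $e$--bridge is \emph{irreducible} if it is not a concatenation
of two $e$--bridges. Every $e$--bridge $\g$ is in a unique way a
concatenation of irreducible ones. Indeed, the junctions must be
exactly the times $0<j<|\g|$ such that
$e\cdot\g_i<e\cdot\g_j\le e\cdot\g_k$ whenever $i<j\le k$. Set
\begin{equation*}
F(t):=\sum_{\g\text{ irreducible}}p(\g)\exp\big(t\,\theta\cdot X(\g)\big).
\end{equation*}
As $0$ and $\theta$ belong to $K^a$, Lemma \ref{kraft} with $\l=0$
gives $F(0)\le1$ and $F(1)\le1$.

The paths $(0,e)$ and $(0,e',e'+e)$, for $e'\in U$ orthogonal to $e$,
are irreducible bridges. They have positive probability by \eqref{ell},
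and their endpoints span $\R^d$. One of them therefore satisfies
$\theta\cdot X(\g)\ne0$, so that $F$ is strictly convex on $[0,1]$.
Hence $F(t)<1$, and the sum in the lemma equals
$\sum_{k\ge1}F(t)^k<\infty$. \fin


\section{Probability of staying close to a line}\label{hitting}

In Subsection \ref{sub31}, we show that if $K^q\ne\{0\}$, the walk is
transient and its Green function grows subexponentially along the
diagonal. In Subsection \ref{sub32}, we combine this with Lemma
\ref{total}.

\subsection{Hitting probabilities and the Green function}\label{sub31}

Let $H_y:=\inf\{n\ge0:S_n=y\}$. The first lemma belongs to Zerner's
theory of Lyapunov exponents \cite{Z}; we include its proof.

\begin{lemma}\label{lyap}
If $\theta\in K^q$, then $\eta$--a.s.,
\begin{equation*}
\log\po(H_x<\infty)\le-\theta\cdot x+o(|x|),\qquad|x|\to\infty.
\end{equation*}
\end{lemma}

\pf For $\l\ge0$, let
$a_\l(x,y):=-\log\eo^x(e^{-\l H_y};\,H_y<\infty)$. This function
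satisfies the triangle inequality by the strong Markov property, and
\begin{equation}\label{lip}
0\le a_\l(x,y)\le(\l-\log\e_0)\,|x-y|_1.
\end{equation}
For $z\in\Z^d\setminus\{0\}$, the subadditive ergodic theorem gives
\begin{equation}\label{king}
\lim_{k\to\infty}\frac{a_\l(0,kz)}k=\inf_{k\ge1}\frac1k\int a_\l(0,kz)\,d\eta
\qquad\eta\text{--a.s.}
\end{equation}
If $\l>0$, then $\eta$--a.s., for all $k$,
\begin{equation*}
\exp\big(k\,\theta\cdot z-a_\l(0,kz)\big)\le
\sum_{n\ge0}e^{-\l n}\eo(e^{\theta\cdot S_n})<\infty.
\end{equation*}
So the limit \eqref{king} is at least $\theta\cdot z$, which means that
$\int a_\l(0,kz)\,d\eta\ge k\,\theta\cdot z$ for every $k$. By
dominated convergence, this remains true for $\l=0$. Thus
$\lim_k a_0(0,kz)/k\ge\theta\cdot z$ a.s.

Now fix an integer $N\ge2$. Every $x$ of large norm can be written
$x=kz+r$, with $k=\lfloor|x|_\infty/N\rfloor$, $z\in\Z^d$,
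$0<|z|_\infty\le2N$ and $|r|_\infty\le k$. There are finitely many such
$z$. From \eqref{lip}, we get
\begin{equation*}
a_0(0,x)\ge a_0(0,kz)-a_0(x,kz)\ge\theta\cdot x-C|x|/N-o(|x|),
\end{equation*}
where $C$ does not depend on $N$. Since $N$ is arbitrary, the lemma
follows. \fin

Let $g(y):=\sum_{n\ge0}\po^y(S_n=y)$.

\begin{lemma}\label{green}
Let $\theta\in K^q\setminus\{0\}$. Then $\P$--a.s.,
\begin{equation}\label{cone}
|S_n|\to\infty\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\theta\cdot S_n}{|S_n|}\le0.
\end{equation}
Furthermore, $\eta$--a.s.,
\begin{equation}\label{subexp}
\max_{|y|\le R}\log g(y)=o(R),\qquad R\to\infty.
\end{equation}
\end{lemma}

\pf By Lemma \ref{lyap}, for a.e.\ $\o$ some site is hit with
probability less than $1$. The chain is irreducible, so it is
transient: $|S_n|\to\infty$ and $g$ is finite. For $\delta>0$, the same
lemma shows that $\po(H_x<\infty)$ is summable over
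$\{x:\theta\cdot x\ge\delta|x|\}$. Only finitely many of these sites
are visited, which proves \eqref{cone}.

If $y$ and $y'$ are neighbours, then
$\po^y(S_{n+2}=y)\ge\e_0^2\,\po^{y'}(S_n=y')$. Hence
$g(y)\ge\e_0^2g(y')$, and $\log g$ is Lipschitz with a deterministic
constant $C$. Choose $M$ with $\eta(g(0)\le M)>0$. Fix $\delta>0$ and
cover the unit ball by finitely many cubes $Q$ of diameter $\delta$. By
the spatial ergodic theorem, a.s.\ for large $R$, each dilated cube
$RQ$ contains a site at which $g\le M$. Then
$\max_{|y|\le R}\log g(y)\le\log M+C\delta R$, and \eqref{subexp}
follows. \fin

\subsection{Crossing a tube of logarithmic width}\label{sub32}

In this subsection, $d\ge2$ and $\theta\in K^a\setminus\{0\}$. Let
$L=\R z$ be a line orthogonal to $\theta$, with $|z|_\infty=1$, and
choose $e\in U$ such that $e\cdot z=1$. For $A>0$ and $j\ge1$, define
\begin{eqnarray*}
T_j&:=&\inf\{n\ge0:|e\cdot S_n|=2^j\},\\
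E_j(A)&:=&\{T_j<\infty,\ \operatorname{dist}(S_n,L)\le Aj
\text{ for all }n\le T_j\}.
\end{eqnarray*}

\begin{lemma}\label{tube}
For every $A>0$, $\P$--a.s., only finitely many of the events $E_j(A)$
occur.
\end{lemma}

\pf Let $\mathcal B_j$ be the set of $e$--bridges and $(-e)$--bridges
$\g$ of height $2^j$ such that $\theta\cdot\g_k\ge-2|\theta|Aj$ for all
$k$. Let $b_j(y)$ be the probability under $\po^y$ that the walk begins
by following $y+\g$ for some $\g\in\mathcal B_j$. Its mean
$\beta_j:=\int b_j(y)\,d\eta$ does not depend on $y$.

We first bound $\beta_j$. Let $1\le h\le2^j$. A path of $\mathcal B_j$,
stopped when $|e\cdot\g_k|$ first equals $h$, is a $(\pm e)$--bridge of
height $h$ whose endpoint satisfies $\theta\cdot X\ge-2|\theta|Aj$.
Hence, for $t\in(0,1)$,
\begin{equation*}
\beta_j\le\exp(2t|\theta|Aj)
\sum_{\substack{\g\ (\pm e)\text{--bridge}\\ \text{of height }h}}
p(\g)\exp\big(t\,\theta\cdot X(\g)\big).
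\end{equation*}
Choose $t$ so small that $\exp(2t|\theta|A)\le\sqrt2$, and sum over the
$2^j$ values of $h$. Lemma~\ref{total} provides a constant $C_1$ such
that
\begin{equation}\label{beta}
\forall j\ge1,\qquad\beta_j\le C_1\,2^{-j/2}.
\end{equation}

Next, suppose that $E_j(A)$ occurs. Let $k$ be the last time before
$T_j$ at which $e\cdot S_k=0$, and $y:=S_k$. Write $y=sz+r$ with
$|r|\le Aj$. As $e\cdot y=0$, we have $|s|=|e\cdot r|\le Aj$, so that
$|y|\le A'j$ with $A':=(1+\sqrt d)A$. Moreover,
$|\theta\cdot S_n|\le|\theta|Aj$ for $n\le T_j$, since $\theta$ is
orthogonal to $L$. Between times $k$ and $T_j$, the walk thus follows
$y+\g$ for some $\g\in\mathcal B_j$. Summing over the possible values
of $k$ and $y$, and using the Markov property at each fixed $k$, we
obtain
\begin{equation}\label{lastexit}
\po(E_j(A))\le\sum_{|y|\le A'j}\ \sum_{k\ge0}\po(S_k=y)\,b_j(y)
\le\sum_{|y|\le A'j}g(y)\,b_j(y).
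\end{equation}

Since $K^a\subset K^q$, \eqref{subexp} applies. So $\eta$--a.s., for
large $j$, $g(y)\le2^{j/4}$ for all $|y|\le A'j$. On the other hand,
\eqref{beta} gives
\begin{equation*}
\int\sum_{j\ge1}2^{j/4}\sum_{|y|\le A'j}b_j(y)\,d\eta
\le C_1\sum_{j\ge1}(2A'j+1)^d\,2^{-j/4}<\infty.
\end{equation*}
By \eqref{lastexit}, $\sum_j\po(E_j(A))<\infty$ for a.e.\ $\o$, and the
Borel--Cantelli lemma under $\po$ concludes the proof. \fin


\section{Proofs of the results at the origin}\label{proofs}

Let $(I,\Lambda,K)$ stand for the quenched or the annealed triple. If
$K$ has empty interior, then the continuous function $\Lambda$ is
nonnegative, so $I(0)=-\inf\Lambda=0$. Whenever $I(0)=0$,
\begin{equation}\label{first}
\partial I(0)=K\qquad\text{and}\qquad
I(x)=\max_{\theta\in K}\theta\cdot x+o(|x|),\quad x\to0.
\end{equation}
Indeed, $\Lambda(\theta)\le0$ means that $I(x)\ge\theta\cdot x$ for all
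$x$. The second formula is the first order expansion of a convex
function which is finite near $0$.

\subsection{Proof of Theorem \ref{th1}}

By \eqref{first}, we need to show that $K^a=\{0\}$. This is the case
$d=2$ of the following result.

\begin{prop}\label{key}
Let $d\ge2$. If $K^a$ has dimension at least $d-1$, then the RWRE is
directionally transient.
\end{prop}

\pf Since $0\in K^a$, the affine hull $W$ of $K^a$ is a linear space.
Let $(w_i)$ be an orthonormal basis of $W$. Choose $\theta\ne0$ in the
relative interior of $K^a$, and $\delta>0$ such that the finite set
$\Theta:=\{\theta\}\cup\{\theta\pm\delta w_i\}_i$ is contained in
$K^a$. We prove that $\theta\cdot S_n\to-\infty$ a.s.

Apply Lemma \ref{climb} with $B_j:=\{x\in\Z^d:|x|_\infty<2^{j+1}\}$ and
$u=dj$. As $\sum_j\#B_j\,e^{-dj}<\infty$, the following holds a.s.\ for
all large $j$:
\begin{equation}\label{noclimb}
\theta'\cdot(S_t-S_s)\le dj\quad\text{whenever }\theta'\in\Theta,\
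s\le t\text{ and }S_0,\dots,S_t\in B_j.
\end{equation}
Also, $|S_n|\to\infty$ a.s., by Lemma \ref{green}.

Consider a trajectory with these two properties, for which
$\theta\cdot S_n$ does not tend to $-\infty$. There are $M$ and
arbitrarily large $n$ with $\theta\cdot S_n\ge-M$. For such an $n$,
define $j$ by $2^j\le\max_{k\le n}|S_k|_\infty<2^{j+1}$; note that
$j\to\infty$ with $n$. For $n$ large and all $k\le n$, \eqref{noclimb}
gives
\begin{equation*}
\theta\cdot S_k\ge\theta\cdot S_n-dj\ge-(d+1)j,\qquad
(\theta\pm\delta w_i)\cdot S_k\le dj.
\end{equation*}
Subtracting, we get $|w_i\cdot S_k|\le(2d+1)j/\delta$ for every $i$.
Thus, with the deterministic constant $A:=\sqrt d\,(2d+1)/\delta$,
\begin{equation}\label{flat}
\forall k\le n,\qquad\operatorname{dist}(S_k,W^\perp)\le Aj.
\end{equation}

If $W=\R^d$, this says that $2^j\le Aj$, which is false for large $j$.
Otherwise $L:=W^\perp$ is a line orthogonal to $\theta$, and we use the
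notation of Subsection \ref{sub32}. Pick $k\le n$ with
$|S_k|_\infty\ge2^j$, and write $S_k=sz+r$ with $|r|\le Aj$. For large
$j$,
\begin{equation*}
|e\cdot S_k|\ge|s|-Aj\ge2^j-2Aj\ge2^{j-1}.
\end{equation*}
Hence $T_{j-1}\le n$, and \eqref{flat} shows that $E_{j-1}(2A)$ occurs.
This happens for infinitely many $j$. By Lemma \ref{tube}, such
trajectories have probability zero. \fin

\subsection{Proof of Corollary \ref{cor}}

Let $\mathcal K$ be the convex hull of the support of the law of
$\o_0$. We call $\eta$ \emph{nestling} if $\mathcal K$ contains a
vector $p$ with $\sum_ep(e)e=0$; this includes the marginal case, and
is equivalent to $\Ia(0)=0$ (Varadhan \cite{V}). We use the following
parts of \cite[Theorem 2.1]{RRSW}.

\begin{fact}\label{rrsw}
Let $d\ge2$.

\noindent\emph{(a)} If $\eta$ is nestling and the RWRE is directionally
transient, then $\Ia$ is conical at $0$.

\noindent\emph{(b)} If $\eta$ is not nestling, then $\Ia$ is conical at
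$0$, except possibly when $\eta$ is flat. Flatness means that for some
$p\in\mathcal K$, the vector $\xi$ with coordinates
$\xi_i:=\frac12\log\frac{p(-e_i)}{p(e_i)}$ is such that
$\sum_{e\in U}q(e)\exp(\xi\cdot e)$ takes the same value $c$ for all
$q\in\mathcal K$.
\end{fact}

If $\Ia(x)=o(|x|)$, then $\eta$ is nestling and $\Ia$ is not conical,
so by (a) the walk is not directionally transient. With Theorem
\ref{th1}, this proves the first assertion.

It remains to show that $\partial\Ia(0)$ cannot have dimension $d-1$.
If $\eta$ is nestling, then $\partial\Ia(0)=K^a$. Were its dimension
$d-1$, the walk would be directionally transient by Proposition
\ref{key}, and the dimension would be $d$ by (a).

By (b), only the flat case is left. We treat it with the exponential
tilt of \cite{RRSW}. The vectors
$\o'_x(e):=\o_x(e)\exp(\xi\cdot e)/c$ form a uniformly elliptic i.i.d.\
environment. Its law $\eta'$ is nestling, because the image of $p$ has
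zero drift. The probability of a path $\g$ is multiplied by
$c^{-|\g|}\exp(\xi\cdot X(\g))$, so
\begin{equation*}
I^a_{\eta'}(x)=\Ia(x)-\xi\cdot x+\log c.
\end{equation*}
Thus $\partial\Ia(0)$ is a translate of $\partial I^a_{\eta'}(0)$, and
we are back in the nestling case. \fin

\subsection{Proof of Theorem \ref{th2}}

(i) Suppose first that $K^q$ has nonempty interior. Choose $\theta$ and
$\delta>0$ such that the vectors $\theta+\delta e$, $e\in U$, are in
$K^q\setminus\{0\}$. Applying \eqref{cone} to each of them gives
$\limsup_n\theta\cdot S_n/|S_n|\le-\delta/\sqrt2$. The walk is then
directionally transient, which is excluded.

Suppose next that $K^q$ contains $\theta$ and $-\theta$, where
$\theta\ne0$; say $\theta\cdot e_1\ne0$. By \eqref{cone},
$|S_n|\to\infty$ and $\theta\cdot S_n/|S_n|\to0$, so the walk visits
the axis $\Z e_1$ only finitely often. From any site within distance
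$M$ of this axis, it reaches the axis in at most $M$ steps with
probability at least $\e_0^M$. Hence it visits each such strip only
finitely often, and $e_2\cdot S_n$ tends a.s.\ to $+\infty$ or to
$-\infty$. By the planar zero--one law of Zerner and Merkl \cite{ZM},
each of these two events has probability $0$ or $1$. Again the walk is
directionally transient.

Therefore $K^q$ is a segment $[0,\theta]$, possibly reduced to $\{0\}$,
and \eqref{first} gives (i).

\medskip
(ii) In each case we show that $K^q=\{0\}$. If $\eta$ is symmetric, the
walk is not directionally transient and $K^q=-K^q$; for $d=2$, the
segment $[0,\theta]$ is thus trivial. If the walk is recurrent, the
claim follows from Lemma \ref{green}. Finally, let $\eta$ be isotropic
and suppose that $\theta\in K^q\setminus\{0\}$. Then
$\sigma\theta\in K^q$ for every signed permutation $\sigma$. But
$\max_\sigma(\sigma\theta)\cdot x\ge|\theta|_\infty|x|_\infty$ for all
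$x$, so \eqref{cone} cannot hold for all the vectors $\sigma\theta$.
\fin

\subsection{Proof of Proposition \ref{chernoff}}

Inequality \eqref{cher} is Lemma \ref{climb} with
$B=[-n,n]^d\cap\Z^d$. Under the additional hypothesis, taking
$u=c|\theta|n^\nu$ in \eqref{cher} yields, for all large $n$ and all
$\theta\ne0$,
\begin{equation*}
n\Lambda^a(\theta)^+\ge c|\theta|n^\nu-(d+1)\log n.
\end{equation*}
Setting $r_n:=2(d+1)(\log n)/(cn^\nu)$, we deduce that
\begin{equation}\label{lower}
|\theta|\ge r_n\quad\Longrightarrow\quad
\Lambda^a(\theta)\ge\frac c2\,n^{\nu-1}|\theta|.
\end{equation}
As $r_n\to0$, this shows in particular that $\Lambda^a\ge0$ everywhere.

For small $x\ne0$, let $n$ be the largest integer with
$|x|\le\frac c2n^{\nu-1}$; it is of order $|x|^{-1/(1-\nu)}$. The
quantity $\theta\cdot x-\Lambda^a(\theta)$ is nonpositive for
$|\theta|\ge r_n$ by \eqref{lower}, and is at most $r_n|x|$ otherwise.
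Hence $\Ia(x)\le r_n|x|$, which is the announced bound. Finally,
convergence in law to a nondegenerate Gaussian vector is uniform over
half-spaces, so a centred central limit theorem implies the hypothesis
with $\nu=1/2$. \fin


\section{Comparison between rate functions}\label{comparison}

We now take $d=1$ and work under the assumptions of Theorem \ref{th3}.
A tilde marks the objects attached to $\widetilde\eta$. Applying
\eqref{cx} to $f(r)=\pm r$ shows that $\widetilde m=m$, so the two
speeds are equal. We also have
\begin{equation}\label{var}
\Delta:=\int\rho_0^2\,d\eta-\int\rho_0^2\,d\widetilde\eta>0.
\end{equation}
Indeed, $\Delta\ge0$ by \eqref{cx}. If $f$ is of class $C^2$, then
$r\mapsto Cr^2\pm f(r)$ is convex on $[\e_0,1/\e_0]$ for large $C$. So
$\Delta=0$ would give equality in \eqref{cx} for all such $f$, hence
$\eta=\widetilde\eta$.

We first express the rate function through a Laplace transform, and
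then compare the two Laplace transforms by means of a recursion.

\subsection{Laplace transform of the hitting time}

By Jensen's inequality, $\int\log\rho_0\,d\eta\le\log m\le0$. According
to Solomon \cite{S}, $H_1$ is then a.s.\ finite, and
$\E(H_1)=1/v\in(1,+\infty]$. Define
\begin{equation*}
\Gamma(\l):=-\int\log\eo(e^{-\l H_1})\,\eta(d\o),\qquad\l\in\R.
\end{equation*}
It is proved in \cite{CGZ} that
$\Iq(x)=\sup_{\l\in\R}[x\Gamma(\l)-\l]$ for $0<x\le1$. For $\l<0$,
Jensen's inequality gives $\Gamma(\l)\le\l/v$, so that
$x\Gamma(\l)-\l<0$ when $x>v$. Consequently,
\begin{equation}\label{legendre}
\forall x\in(v,1],\qquad\Iq(x)=\sup_{\l\ge0}\,[x\Gamma(\l)-\l].
\end{equation}

\subsection{Using a recursion}

The next argument propagates a concave order. For Lyapunov-type
constants, comparisons of this kind go back to van den Berg and Kesten
\cite{BKe}. The point here is that the recursion below is affine in
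$\rho_i$, the variable whose mean fixes the speed.

\begin{lemma}\label{laplace}
For every $\l>0$, $\Gamma(\l)<\widetilde\Gamma(\l)$.
\end{lemma}

\pf Let $z:=e^\l>1$ and $Y_i:=1/\eo^i(e^{-\l H_{i+1}})\in[z,z/\e_0]$,
so that $\Gamma(\l)=\E(\log Y_0)$. Conditioning on the first step gives
$z/Y_i=\o_i(1)+\o_i(-1)/(Y_{i-1}Y_i)$, that is,
\begin{equation}\label{rec}
Y_i=\Phi(\rho_i,Y_{i-1}),\qquad\Phi(r,y):=z+r\Big(z-\frac1y\Big).
\end{equation}
For $r>0$ and $y\ge z$, the function $\Phi$ is affine in $r$, and is
increasing and concave in $y$. Note that $Y_{i-1}$ is independent of
$\rho_i$. We realize the two environments independently on one
probability space, and use $\E$ for the expectation on it.

We claim that for every continuous, nondecreasing and concave function
$f$ on $[z,\infty)$,
\begin{equation}\label{icv}
\E f(Y_0)\le\E f(\widetilde Y_0).
\end{equation}
Let $Y_i^{(n)}$ be defined like $Y_i$, for the walk reflected at $i-n$.
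Then $Y_i^{(0)}=z$ and $Y_i^{(n+1)}=\Phi(\rho_i,Y_{i-1}^{(n)})$.
Inequality \eqref{icv} is trivial for the variables with $n=0$. If it
holds for those of order $n$, then
\begin{equation*}
\E f\big(\Phi(\rho_0,Y^{(n)}_{-1})\big)
\le\E f\big(\Phi(\rho_0,\widetilde Y^{(n)}_{-1})\big)
\le\E f\big(\Phi(\widetilde\rho_0,\widetilde Y^{(n)}_{-1})\big).
\end{equation*}
The first inequality uses that $f(\Phi(r,\cdot))$ is nondecreasing and
concave. The second one follows from \eqref{cx}, since
$f(\Phi(\cdot,y))$ is concave. So \eqref{icv} holds at every order. As
$H_1<\infty$ a.s., $Y_0^{(n)}\to Y_0$, and likewise for
$\widetilde Y_0^{(n)}$. All these variables lie in $[z,z/\e_0]$, so the
claim follows by dominated convergence.

For $y\ge z$, the coefficient $z-1/y$ lies in
$[z-1/z,z]\subset(0,\infty)$. Hence there is $c>0$ such that, for all
$y\ge z$, the function $r\mapsto\log\Phi(r,y)+cr^2$ is concave on
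$[\e_0,1/\e_0]$. Using \eqref{rec}, \eqref{icv} and then \eqref{cx}, we
obtain
\begin{eqnarray*}
\Gamma(\l)=\E\log\Phi(\rho_0,Y_{-1})
&\le&\E\log\Phi(\rho_0,\widetilde Y_{-1})\\
&\le&\E\log\Phi(\widetilde\rho_0,\widetilde Y_{-1})-c\Delta
\ =\ \widetilde\Gamma(\l)-c\Delta.
\end{eqnarray*}
In view of \eqref{var}, this proves the lemma. \fin

\subsection{Proof of Theorem \ref{th3}}

Let $v<x<1$. The function $\l\mapsto x\Gamma(\l)-\l$ is continuous on
$[0,\infty)$ and vanishes at $0$. It is positive for small $\l>0$,
because $\Gamma(\l)/\l\to\E(H_1)=1/v$ as $\l\to0^+$ by monotone
convergence. It tends to $-\infty$ at infinity, because
$\Gamma(\l)\le\l-\log\e_0$. It therefore reaches its maximum at some
$\l_x>0$. By \eqref{legendre} and Lemma \ref{laplace},
\begin{equation*}
\Iq(x)=x\Gamma(\l_x)-\l_x<x\widetilde\Gamma(\l_x)-\l_x
\le I^q_{\widetilde\eta}(x).
\end{equation*}

For $x=1$, the function $\Gamma(\l)-\l$ increases to
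$-\int\log\o_0(1)\,d\eta$, so $\Iq(1)=\int\log(1+\rho_0)\,d\eta$. The
strict inequality follows from \eqref{cx} and \eqref{var}, since
$r\mapsto\log(1+r)+cr^2$ is concave on $[\e_0,1/\e_0]$ for small $c>0$.

Finally, let $\widetilde\eta$ be the law under which $\rho_0=m$ a.s.
Then \eqref{cx} is Jensen's inequality, and $I^q_{\widetilde\eta}$ is
the right-hand side of \eqref{op3} by Cram\'er's theorem. \fin

\subsection{Remarks}\label{remarks}

Since $\Ia\le\Iq$, inequality \eqref{op3} also holds for the annealed
rate function. The quenched comparison does not extend to all
velocities: $\Iq(-1)=\int\log(1+1/\rho_0)\,d\eta$ is the mean of a
strictly convex function of $\rho_0$, so the inequality of Theorem
\ref{th3} is reversed at $x=-1$.

\medskip
To extend Theorem \ref{th1} to $d\ge3$, one has to exclude that
$1\le\dim K^a\le d-2$ for a walk which is not directionally transient.
The confinement \eqref{flat} still holds in that case, but $W^\perp$ is
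no longer a line. The last exit point in \eqref{lastexit} may then be
at distance $2^j$ from the origin instead of $O(j)$, and \eqref{beta}
is too weak to compensate.

\medskip
To prove that $\theta=0$ in Theorem \ref{th2}\,(i), it would suffice to
show that $K^a=\{0\}$ implies $K^q=\{0\}$. Our argument does not apply
directly to $K^q$, because Lemma~\ref{lyap} has an error $o(|x|)$,
whereas Lemma \ref{tube} requires the logarithmic precision of
Lemma~\ref{climb}.


\end{document}
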